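# Quantitative ℓ²-vanishing for hyperplane complements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davis, Januszkiewicz and Leary proved that the ℓ²-homology of the complement $M$ of a hyperplane arrangement of rank $l$ is concentrated in degree $l$. We strengthen this in three ways. We bound the spectral density near zero, obtaining Novikov–Shubin invariants $\alpha_p\ge l/p$. We bound the Betti numbers over any field, and the torsion in homology, of every finite cover of $M$. When $\chi(M)\ne0$, we show that a cover of degree $d$ lying above the level $N$ congruence cover needs only $O(d/N^{l-i+1})$ cells in dimension $i<l$. This exponent is optimal for all $l$ and $i$.

## 1. Introduction

Let $\mathcal A$ be an arrangement of $n$ affine complex hyperplanes $\{f_j=0\}$, of rank $l\ge1$. After splitting off an affine factor, we assume that it is essential in $\mathbb C^l$. Let $M$ be its complement, $\pi=\pi_1(M)$ and $\beta=(-1)^l\chi(M)$. The space $M$ has the homotopy type of a finite $l$-dimensional complex, and we fix one. The *congruence cover* $M_N$ is the cover with deck group $H_1(M;\mathbb Z/N)$. The letter $C$ denotes constants depending only on $\mathcal A$ and these choices.

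### Previous results

Davis, Januszkiewicz and Leary [DJL] proved that $b_i^{(2)}(M)=0$ for $i\neq l$ and $b_l^{(2)}(M)=\beta$. The strongest later results I know are the following.

* Concentration in degree $l$ holds for cohomology with group ring and other coefficients, and for certain hypersurface arrangements [DJLO, DSY, DS].
* A generic infinite cyclic cover of $M$ has finite $(l-1)$-skeleton up to homotopy, and ℓ²-concentration holds for all regular covers above it. Liu, Maxim and Wang [LMW] prove this for all very affine manifolds; see also Kohno and Pajitnov [KP].
* For residually finite $\pi$, Fisher, Hughes and Leary [FHL, Theorem 3.21] computed the limits of normalized Betti numbers over any field.
* For the abelian covers $M_N$, growth rates of rational Betti numbers follow from dimension bounds for cohomology jump loci [Li, GL, LMW2].
* The Bieri–Neumann–Strebel invariant is known [Liu]. It determines which free abelian covers have finite 1-skeleton.

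These results do not estimate the spectrum near zero or the torsion in non-abelian covers. Nor do they give the sharp rates in higher degrees that we prove below.

### New results

Let $X\supset M$ be the wonderful compactification, with normal crossing boundary $D$ (see §2). Near a point lying on exactly $k$ components of $D$, the $k$ meridians generate a subgroup $\mathbb Z^k\subset\pi$. We call these subgroups and their conjugates *local groups*.

A quotient $\Gamma$ of $\pi$ is *admissible* if all local groups inject into it. Every $\pi/K$ with $K\subset[\pi,\pi]$ is admissible, including $\pi$ itself.

Let $\partial_p$ be the boundary operator on ℓ² $p$-chains of the $\Gamma$-cover. Put
$$F_p(\lambda)=\operatorname{tr}_\Gamma \mathbf 1_{(0,\lambda]}(|\partial_p|),\qquad \alpha_p=\liminf_{\lambda\to0}\frac{\log F_p(\lambda)}{\log\lambda}.$$
The $\alpha_p$ are the Novikov–Shubin invariants.

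**Theorem 1.** *Let $\Gamma$ be admissible. The ℓ²-Betti numbers of the $\Gamma$-cover vanish, except for $b_l^{(2)}=\beta$. Moreover, for small $\lambda$,*
$$F_p(\lambda)\le C\lambda^{l/p}\quad(1\le p<l),\qquad F_l(\lambda)\le C\lambda\,|\log\lambda|^{l-1}.$$
*In particular, $\alpha_p\ge l/p$ for $1\le p\le l$.*

The first assertion, for $\Gamma=\pi$, is the theorem of [DJL]. The estimates prove the Lott–Lück positivity conjecture [LL] for all hyperplane complements. That conjecture is false for general finite complexes [Gr]; see [LRS] for other positive cases. The bound $\alpha_1\ge l$ also follows from the known description of $\alpha_1$ by group growth.

For a connected finite cover $M'\to M$, let $r_i(M')$ be the largest number of orbits that a local group of rank at least $l-i$ has on the fibre. For a regular cover of degree $d$, this is $d$ divided by the least order of the image of such a group in the deck group.

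**Theorem 2.** *Let $M'\to M$ be any connected cover of finite degree $d$, and write $r_i=r_i(M')$. For every field $\mathbb F$ and every $i<l$,*
$$b_i(M';\mathbb F)\le Cr_i,\qquad \log|\operatorname{tors}H_i(M';\mathbb Z)|\le Cr_i\Big(1+\log\frac d{r_i}\Big).$$
*Also $|b_l(M';\mathbb F)-\beta d|\le Cr_{l-1}$.*

A *Farber sequence* for $\Gamma$ is a sequence of finite transitive $\Gamma$-sets in which the proportion of points fixed by each $g\neq1$ tends to zero. Write $\det'$ for the product of the nonzero singular values, and $\det_\Gamma$ for the Fuglede–Kadison determinant.

**Corollary 3.** *Let $M'$ run through the covers given by a Farber sequence of an admissible $\Gamma$.*

*(a) Over every field, $b_i(M';\mathbb F)/d$ tends to $0$ for $i\neq l$ and to $\beta$ for $i=l$. For all $i$, $\log|\operatorname{tors}H_i(M';\mathbb Z)|/d\to0$.*

*(b) For all $p$, $\frac1d\log\det'\partial_p^{M'}\to\log\det_\Gamma\partial_p$.*

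Part (b) is the determinant approximation conjecture for these operators. That conjecture also fails in general [Ka].

If $M'$ factors through $M_N$, then $r_i\le d/N^{l-i}$ by (W2) below. When $\beta\neq0$ we gain a further power of $N$, even for numbers of cells. For an epimorphism $\nu:\pi\to\mathbb Z^m$, let $M^\nu$ be the corresponding cover. *Generic* means that the $m$-plane $\nu^*H^1(\mathbb Z^m;\mathbb C)\subset\mathbb C^n$ lies in a certain nonempty Zariski open subset of the Grassmannian. Generic $\nu$ exist because rational planes are Zariski dense.

**Theorem 4.**

*(a) For $1\le m\le l$ and generic $\nu$, the cover $M^\nu$ is homotopy equivalent to a CW complex with finite $(l-m)$-skeleton.*

*(b) If $\beta\ne0$ and $2\le m\le l+1$, the same holds with finite $(l-m+1)$-skeleton.*

*(c) Let $\beta\neq0$ and $i<l$. Every connected cover $M'$ of finite degree $d$ that factors through $M_N$ is homotopy equivalent to a CW complex with at most $Cd/N^{l-i+1}$ cells of dimension at most $i$. Hence, over every field,*
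$$b_i(M';\mathbb F)\le \frac{Cd}{N^{l-i+1}},\qquad |b_l(M';\mathbb F)-\beta d|\le\frac{Cd}{N^2}.$$

The case $m=1$ of (a) is the result of [LMW] quoted above.

In §6 we show that Theorem 4(b), the exponents in Theorem 4(c), and the bound $b_i\le Cr_i$ are optimal in every rank and degree. The bound $\alpha_p\ge l/p$ is optimal for $p=1$ and $p=l$. I do not know whether it is optimal for $1<p<l$.

### Methods and credit

The use of boundary abelian subgroups and affine strata follows [DJL, DSY, DS]. The Betti bound in Theorem 2 could also be extracted from a spectral sequence like those in [DSY, DS]. Our other estimates need the finer chain model of §2. Section 4 adapts the rebuilding method of [ABFG]; see also [LLMSU]. Section 5 follows the Morse theory of holomorphic one-forms [Si, LMW, LP], combined with a device from the theory of $q$-convexity (compare [De]).

## 2. A chain model

### The compactification

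Add the hyperplane at infinity, and blow up all intersections in $\mathbb P^l$ in order of increasing dimension. This gives the wonderful model $X$ of De Concini and Procesi [DP]. It is smooth and projective, and $D=X\setminus M$ has simple normal crossings.

The codimension $k$ strata correspond to flags
$$0=G_0\subsetneq G_1\subsetneq\dots\subsetneq G_k\subsetneq G_{k+1}=\mathbb C^{l+1}$$
of intersections of the homogenized hyperplanes. The stratum is a product of $k+1$ factors. The $j$-th factor is the complement in $\mathbb P(G_{j+1}/G_j)$ of the essential arrangement induced by the hyperplanes that contain $G_j$ but not $G_{j+1}$. We use three consequences.

**(W1)** Every stratum is a smooth affine variety.

**(W2)** The meridians at a point of $D$ map to part of a basis of $H_1(M;\mathbb Z)$.

Indeed, $H_1(M;\mathbb Z)=\bigoplus_H\mathbb Ze_H/(\sum_H e_H)$, and the meridian of the divisor of $G_j$ has class $\sum_{H\supset G_j}e_H$. These classes are the indicator vectors of a chain of nonempty proper subsets.

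**(W3)** The forms $\omega_u=\sum_j u_j\,df_j/f_j$, for $u\in\mathbb C^n$, generate the vector bundle $\Omega^1_X(\log D)$.

Indeed, at a point of a codimension $k$ stratum their residues span $\mathbb C^k$, by (W2). Ratios of equations of hyperplanes belonging to the same factor are units near the stratum, and they embed it in a torus. So their logarithmic differentials span the cotangent space of the stratum.

### The model

For a free abelian group $A$ with basis $t_1,\dots,t_k$, let $K(A)$ be the Koszul resolution $\mathbb ZA\otimes\Lambda(x_1,\dots,x_k)$ of $\mathbb Z$. Its differential is $\sum_j(t_j-1)\,\partial/\partial x_j$. It is also the cubical chain complex of $\mathbb R^k$. For local groups we use the basis of meridians.

**Proposition 5.** *The complex $C_*(\widetilde M)$ is $\mathbb Z\pi$-chain homotopy equivalent to a complex*
$$P=\bigoplus_{e}\mathbb Z\pi\otimes_{\mathbb ZA_e}K(A_e)[\,|e|\,],\qquad \partial=\partial_0+\delta,$$
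*with the following properties. The sum is finite, the summand $e$ is shifted up by an integer $|e|\ge0$, and $\partial_0$ is the Koszul differential up to sign. Moreover:*

1. *$A_e$ is a local group of rank at least $l-|e|$.*
2. *$\delta$ sends a basis element of the summand $e$ to an integer combination of elements $gy$. Here $g\in\pi$, and $y$ is a basis element of a summand $e'$ with*
$$|e'|<|e|,\qquad A_e\subset gA_{e'}g^{-1}.$$

*Proof.* We use an additive category $\mathcal O$. Its objects are permutation modules $\mathbb Z[E]$, where $E$ is a $\pi$-set with finitely many orbits and all stabilizers $A_\tau$ are local groups. Its morphisms are the $\mathbb Z\pi$-maps for which $A_\tau\subset A_{\tau'}$ whenever $\tau'$ occurs in the image of $\tau$.

*Step 1: a permutation complex.* Triangulate $X$ so that the closures of strata are subcomplexes. For a simplex $\sigma$, let $U_\sigma$ be its open star with $D$ removed.

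Let $x$ be an interior point of $\sigma$. Shrinking the star linearly towards $x$ preserves $D$ and gives a neighbourhood basis of $x$. Comparing this basis with coordinate polydiscs $\Delta$ at $x$ shows that $\Delta\setminus D\to U_\sigma$ is a homotopy equivalence for small $\Delta$. By (W2), the components of the preimage of $U_\sigma$ in $\widetilde M$ are therefore contractible, and their stabilizers are local groups.

Let $S_a$ be the free abelian group on pairs consisting of an $a$-simplex $\sigma$ and such a component. The simplicial boundary makes $S$ a complex in $\mathcal O$. The Mayer–Vietoris double complex of the cover by vertex stars maps by equivariant quasi-isomorphisms to both $S$ and the singular complex of $\widetilde M$.

*Step 2: removing low cells with small stabilizer.* Filter $S$ by strata. This exhibits it as an iterated mapping cone, in $\mathcal O$, with subquotients $S^Y$ spanned by the simplices whose interiors lie in a stratum $Y$. The differential of $S^Y$ preserves stabilizers exactly.

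Put $y=\dim_{\mathbb C}Y$. The complex $S^Y$ computes the Borel–Moore homology of $Y$ with coefficients in a local system $\mathcal L$. The stalk of $\mathcal L$ is free on the components of the preimage of $\Delta\setminus D$. By (W1) and the Andreotti–Frankel theorem, $Y$ has the homotopy type of a complex of dimension at most $y$. Poincaré duality gives
$$H_a(S^Y)=H^{2y-a}(Y;\mathcal L)=0\qquad(a<y).$$

Suppose the lowest nonzero term $Q_a$ of $Q=S^Y$ has $a<y$. Then $\partial:Q_{a+1}\to Q_a$ is onto. As a complex of abelian groups, $Q$ splits according to the stabilizers of basis elements. Choosing preimages of orbit representatives thus gives an equivariant, stabilizer-preserving section $s$.

Delete $Q_a$ from degree $a$ and add it in degree $a+2$, with differential $s$. The new complex $Q'$ is homotopy equivalent to $Q$ in $\mathcal O$. Indeed, the involution
$$(v,w)\mapsto(v-s\partial v+sw,\ \partial v)$$
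of $Q_{a+1}\oplus Q_a$ identifies $Q$ plus an elementary contractible complex with $Q'$ plus another.

Repeating this, we replace $S^Y$ by a complex in degrees at least $y$. Its stabilizers still have rank $l-y$. Mapping cones respect homotopy equivalences. Hence $S$ is homotopy equivalent to a bounded complex $B$ in $\mathcal O$ in which a basis element $\tau$ of degree $|\tau|$ has $\operatorname{rank}A_\tau\ge l-|\tau|$.

*Step 3: resolving.* This is Wall's construction [Wa], keeping track of stabilizers. Let $e$ run over orbit representatives of the basis of $B$. Define the graded module $P$ as in the statement. Then $P=\bigoplus_\tau K_\tau$, where $K_{ge}=g\otimes K(A_e)[|e|]$. Let $\varepsilon:P\to B$ be the sum of the augmentations $K_\tau\to\mathbb Z\tau$.

Suppose $\partial$ has been defined on the summands with $|\tau|<a$, so that property 2 holds and $\varepsilon$ is a chain map there. Let $|e|=a$. The summands with $|\tau|<a$ and $A_\tau\supset A_e$ form $\mathbb ZA_e$-subcomplexes $P'\subset P$ and $B'\subset B$. Filtering by $|\tau|$ shows that $\varepsilon:P'\to B'$ is a surjective quasi-isomorphism.

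The $A_e$-invariant cycle $\partial e\in B'$ defines a chain map $K(A_e)[a-1]\to B'$. Its source is bounded and free, so it lifts to a chain map into $P'$. Extend the lift $\pi$-equivariantly and take the mapping cone. This defines $\delta$ on the summand $e$ and completes the induction.

Finally, $\varepsilon:P\to B$ is a quasi-isomorphism. So $P$ and $C_*(\widetilde M)$ are quasi-isomorphic bounded free complexes, and hence are homotopy equivalent. ∎

We also use the homological perturbation lemma, in the form given in [Cr].

**Perturbation lemma.** *Let $\iota:(Q,\partial_Q)\to(V,\partial_0)$ and $q:(V,\partial_0)\to(Q,\partial_Q)$ be quasi-isomorphisms with $1-\iota q=\partial_0h+h\partial_0$. Let $\partial_0+\delta$ be another differential on $V$, with $\delta h$ nilpotent. Then*
$$\partial_Q'=\partial_Q+q\delta(1+h\delta)^{-1}\iota,\quad \iota'=(1+h\delta)^{-1}\iota,\quad q'=q(1+\delta h)^{-1},\quad h'=h(1+\delta h)^{-1}$$
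*satisfy the same conditions for $(V,\partial_0+\delta)$.*

## 3. Proof of Theorem 1

Fix $1\le p\le l$ and put $m=l-p+1$. Let $\Psi(\lambda)=\lambda^{l/p}$ if $p<l$, and $\Psi(\lambda)=\lambda|\log\lambda|^{l-1}$ if $p=l$.

**Lemma 6.** *Let $z_1,\dots,z_l$ be independent and uniformly distributed on the unit circle. Put $R_k=\max_{j\le k}|z_j-1|/2$. Then, for small $\lambda$,*
$$\operatorname{Prob}(R_mR_{m+1}\cdots R_l\le\lambda)\le C\Psi(\lambda).$$

*Proof.* Define integers $a_m\ge\dots\ge a_l\ge0$ by $2^{-a_k-1}<R_k\le2^{-a_k}$, and let $T=\sum a_k$. The event forces $T>\log_2(1/\lambda)-p$. Since $\operatorname{Prob}(|z_j-1|/2\le t)\le t$, a given sequence $(a_k)$ has probability at most $2^{-T-(m-1)a_m}$.

If $m=1$, there are at most $(T+1)^{l-1}$ sequences with sum $T$. Summing over $T$ gives the claim.

If $m>1$, put $J=pa_m-T=\sum_k(a_m-a_k)\ge0$. Then
$$T+(m-1)a_m=Tl/p+J(m-1)/p.$$
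There are at most $(J+1)^{p-1}$ sequences with given $T$ and $J$. The sum over $J$ converges, and the sum over $T$ is $O(\lambda^{l/p})$. ∎

Let $\mathcal U$ be the algebra of operators affiliated with the von Neumann algebra of $\Gamma$. Homology with coefficients in $\mathcal U$ computes ℓ²-Betti numbers [Lü, Chapter 8].

For a matrix $T$ over $\mathcal U$, put $\mu_T(t)=\operatorname{tr}_\Gamma\mathbf 1_{(t,\infty)}(|T|)$. We use the standard inequalities [FK]
$$\mu_{S+T}(s+t)\le\mu_S(s)+\mu_T(t),\qquad \mu_{aTb}\le\mu_T\quad\text{if }\|a\|,\|b\|\le1.\tag{1}$$

Under chain homotopy equivalence, $F_p$ is invariant near zero up to a constant dilation of $\lambda$ (Gromov–Shubin; see [Lü, Theorem 2.19]). So we may work with $P$.

*A contraction.* Let $V\subset\mathcal U\otimes_{\mathbb Z\pi}P$ be the subcomplex formed by the summands with $|e|\le p-1$. It contains all chains of degree at most $p-1$. For such $e$, the group $A_e$ has rank at least $m\ge1$ and embeds in $\Gamma$.

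Regard the operators affiliated with $A_e$ as measurable functions on its dual torus. The function
$$\rho_e=\Big(\sum_j|t_j-1|^2\Big)^{1/2}$$
is nonzero almost everywhere, so it is invertible in $\mathcal U$. The maps
$$h_0=\pm\sum_j(t_j^{-1}-1)\rho_e^{-2}\,x_j\wedge(\,\cdot\,)$$
contract $(V,\partial_0)$. Their coefficients are bounded in absolute value by $\rho_e^{-1}$. Since $\delta$ lowers $|e|$, the perturbation lemma shows that
$$h=\sum_{r=1}^{p}h_0(-\delta h_0)^{r-1}$$
contracts $(V,\partial)$.

Taking $p=l$ shows that $b_i^{(2)}=0$ for $i<l$. The Euler characteristic then gives $b_l^{(2)}=\beta$.

*The entries of $h$.* Each entry is a finite integer combination of products
$$u_1g_1u_2g_2\cdots g_{r-1}u_r,\qquad r\le p.$$
Here $u_j$ is affiliated with $A_{e_j}$ and $|u_j|\le\rho_{e_j}^{-1}$. By Proposition 5,
$$p-1\ge|e_1|>\dots>|e_r|,\qquad A_{e_j}\subset g_jA_{e_{j+1}}g_j^{-1}.$$

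Move the group elements to the right. The product becomes $v_1\cdots v_r\,g$, where $v_j$ is affiliated with a conjugate $A_j$ of $A_{e_j}$, and
$$A_1\subset A_2\subset\dots\subset A_r,\qquad \operatorname{rank}A_j\ge l-|e_j|\ge m+j-1.$$
Thus all the unbounded factors are functions on a single torus, the dual of $A_r$. On this torus the trace is integration against Haar measure.

Choose linearly independent elements $z_1,\dots,z_{m+r-1}\in A_r$ so that the first $m+j-1$ lie in $A_j$. As functions on the torus they are independent and uniformly distributed. For any fixed $z\in A_e$ we have $|z-1|\le C\rho_e$. Hence $|v_j|\le C/R_{m+j-1}$, in the notation of Lemma 6.

If $r<p$, add further independent variables. Since every $R_k\le1$, we obtain in all cases
$$|v_1\cdots v_r|\le C/(R_m\cdots R_l).$$
Lemma 6 and (1) now give $\mu_h(1/\lambda)\le C\Psi(\lambda)$.

*Conclusion.* We have $\partial_ph\partial_p=\partial_p$. So the Moore–Penrose inverse of $\partial_p$ satisfies
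$$\partial_p^+=(\partial_p^+\partial_p)\,h\,(\partial_p\partial_p^+),$$
and the outer factors are orthogonal projections. Therefore
$$F_p(\lambda)\le\mu_{\partial_p^+}\big(1/(2\lambda)\big)\le\mu_h\big(1/(2\lambda)\big)\le C\Psi(\lambda).\qquad∎$$

## 4. Finite covers

**Lemma 7.** *Let $\Lambda\subset\mathbb Z^k$ have index $L$, and let $V=\mathbb Z\otimes_{\mathbb Z\Lambda}K(\mathbb Z^k)$. There is a based free complex $Q$ of total rank $2^k$, in degrees $0,\dots,k$ and with zero differential, together with homotopy equivalences $\iota:Q\to V$ and $q:V\to Q$ and a homotopy $1-\iota q=\partial h+h\partial$. All matrix entries of $\iota,q,h$ are at most $cL^c$ in absolute value, where $c=c(k)$.*

*Proof.* By Hermite normal form, $\Lambda$ has a basis with entries in $[0,L]$. By Cramer's rule, the norms of a vector in this basis and in the standard basis agree up to a factor $cL^c$. Every coset of $\Lambda$ has a representative in $[0,L)^k$. Use the cubes based at these representatives as a $\mathbb Z\Lambda$-basis of $K(\mathbb Z^k)$.

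Both $K(\mathbb Z^k)$ and $K(\Lambda)$ are free $\mathbb Z\Lambda$-resolutions of $\mathbb Z$. Each is the cubical complex of $\mathbb R^k$ in its own coordinates. Say that a chain has *size* at most $R$ if its ℓ¹-norm is at most $R$ and its support lies in $[-R,R]^k$. Two estimates hold.

* A reduced cycle of size at most $R$ bounds a chain of size at most $kR^2$. To see this, push it to the origin one coordinate at a time.
* If an equivariant map sends basis elements to chains of size at most $R$, then it sends chains of size at most $R$ to chains of size at most $c(LR)^c$.

Construct the two comparison maps and the homotopy in the usual way, degree by degree, by filling one cycle for each basis element. There are at most $3(k+1)$ stages, so all sizes are polynomial in $L$. Now apply $\mathbb Z\otimes_{\mathbb Z\Lambda}-$ and take $Q=\mathbb Z\otimes_{\mathbb Z\Lambda}K(\Lambda)$. ∎

### Proof of Theorem 2

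Let $\Omega$ be the fibre of $M'$, viewed as a right $\pi$-set. The complex $V=\mathbb Z[\Omega]\otimes_{\mathbb Z\pi}P$ computes $H_*(M')$.

With the differential $\partial_0$, it splits into blocks indexed by pairs $(e,O)$, where $O$ is an $A_e$-orbit in $\Omega$. Each block is a shift of the complex in Lemma 7, with $L=|O|$. Apply that lemma to every block, and then apply the perturbation lemma. We obtain a free complex $(Q,\partial_Q')$ homotopy equivalent to $V$, with at most $2^l$ basis elements for each block.

Only blocks with $|e|\le i$ contribute to $Q_i$. For these, $A_e$ has rank at least $l-i$, so it has at most $r_i$ orbits. Thus $\operatorname{rank}Q_i\le Cr_i$, which proves the bound on $b_i$. The bound on $b_l$ follows from $(-1)^l\chi(M')=\beta d$ and $r_0\le\dots\le r_{l-1}$.

For torsion, give each basis element of $V$ or $Q$ in the block $(e,O)$ the *weight* $|O|$. Index the rows of a matrix by the basis of its target. Call a matrix *controlled* if each row of weight $L$ has ℓ¹-norm at most $CL^C$ and is supported on columns of weight at most $L$. Sums and products of boundedly many controlled matrices are controlled, with a larger $C$.

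The maps $\iota,q,h$ are controlled by Lemma 7. The rows of $\delta$ have bounded ℓ¹-norm, since $\delta$ is a fixed matrix over $\mathbb Z\pi$. An entry of $\delta$ leads from $\omega\otimes x$ to $\omega g\otimes y$ with $A_e\subset gA_{e'}g^{-1}$, and then $|\omega A_e|\le|\omega gA_{e'}|$. So $\delta$ is controlled. The series defining $\partial_Q'$ has bounded length, so $\partial_Q'$ is controlled too.

The torsion of $H_i(Q)$ equals the torsion of the cokernel of $\partial_Q':Q_{i+1}\to Q_i$. Its order divides every minor of this matrix of size equal to the rank. Hadamard's inequality therefore gives
$$\log|\operatorname{tors}H_i(M';\mathbb Z)|\le C\sum_{|e|\le i}\ \sum_{O\in\Omega/A_e}(1+\log|O|).$$
If $A_e$ has $r$ orbits, concavity of the logarithm bounds the inner sum by $r(1+\log(d/r))$. This expression increases with $r$ on $(0,d]$, and $r\le r_i$. ∎

### Proof of Corollary 3

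(a) A meridian $\gamma$ has infinite order in $\Gamma$. Points on $\gamma$-cycles of length at most $K$ are fixed by $\gamma^{K!}$. So $\gamma$ has at most $d/K+o(d)$ cycles, for every $K$. Hence $r_{l-1}/d\to0$, and Theorem 2 applies. There is no torsion in degrees at least $l$, because $M'$ has an $l$-dimensional model.

(b) Fix an integer $K\ge2$. In each summand of $P$ with $A_e\ne1$, keep only the part of $\partial_0$ involving $t_1-1$, and treat the rest of $\partial$ as the perturbation. This perturbation lowers, in lexicographic order, the pair consisting of $|e|$ and the exterior degree in $x_2,x_3,\dots$.

With the retained differential, $V$ is a sum of shifted chain complexes of cycle graphs, together with terms in degrees at least $l$. Divide each cycle into as few arcs as possible with at most $K$ vertices each, and collapse the arcs. The resulting maps $\iota,q,h$ have operator norm at most $CK$.

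Apply the perturbation lemma, and compose with the fixed equivalence of Proposition 5. We obtain data $\iota',q',h'$ comparing the cellular complex of $M'$ with an integral complex $(Q,\partial_Q')$. These three maps and $\partial_Q'$ have norm at most $B=CK^C$. For $p\le l$,
$$\operatorname{rank}Q_{p-1}\le R:=C(d/K+r_{l-1}).$$

Let $T$ be the matrix of $\partial_Q':Q_p\to Q_{p-1}$. On the image of $\partial_p$, the map $h'+\iota'T^+q'$ is a right inverse of $\partial_p$. So the decreasingly ordered singular values satisfy
$$s_j(\partial_p^+)\le B+B^2s_j(T^+).$$
In particular, at most $R$ singular values of $\partial_p^+$ exceed $B$. Since $T$ is integral, $\det'T\ge1$, and hence $\sum_j\log^+s_j(T^+)\le R\log B$. Summing over singular values $s$ of $\partial_p^{M'}$, we get
$$\limsup\ \frac1d\sum_{0<s<1/B}|\log s|\ \le\ \limsup\ \frac Rd\log(2B^3)\ \le\ \frac{C\log K}{K}.$$

The Farber condition gives convergence of moments, so the normalized spectral measures converge weakly to the spectral measure of the $\Gamma$-cover. Their supports are uniformly bounded. The last estimate, with $K\to\infty$, shows that the integrals of $\log s$ over $(0,\infty)$ converge too. ∎

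## 5. Proof of Theorem 4

Let $Z(u)\subset X$ be the zero set of $\omega_u$ as a section of $\Omega_X^1(\log D)$. The following proposition allows zero sets of positive dimension, including zeros on $D$.

**Proposition 8.** *Let $\nu:\pi\to\mathbb Z^m$ be onto, and let $W\subset\mathbb C^n$ be the corresponding $m$-plane. Let $0\le s<l$, and suppose $\dim Z(u)\le s$ for all nonzero $u\in W$. Then $M^\nu$ is homotopy equivalent to a CW complex with finitely many cells of dimension less than $l-s$.*

*Proof.* Identify $W$ with $\mathbb C^m$ using the components of $\nu$. For $u\in\mathbb R^m$, the form $\omega_u$ then has real residues. Call a Hermitian form *good* if it has at least $l-s$ negative eigenvalues. Goodness is an open condition, and it is preserved by subtracting a positive semidefinite form.

Let $\psi_0=-\log\|\sigma_D\|^2$, where $\sigma_D$ is the canonical section of $\mathcal O(D)$ and the norm is any smooth Hermitian metric. This function is proper and bounded below on $M$. Where $D=\{z_1\cdots z_k=0\}$, it equals $-\sum\log|z_j|^2$ plus a smooth function. So its Levi form extends smoothly over $X$.

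*Step 1: correcting the Levi form.* Let
$$\mathcal Z=\{(x,[u])\in X\times\mathbb P^{m-1}:x\in Z(u)\}.$$
We construct a smooth real function $\kappa$ on $X\times\mathbb P^{m-1}$ such that $\psi_u=\psi_0-\kappa(\cdot,[u])$ has good Levi form at $x$ whenever $(x,[u])\in\mathcal Z$.

By Noetherian induction, choose closed algebraic sets $\emptyset=\mathcal Z_0\subset\dots\subset\mathcal Z_r=\mathcal Z$ such that each $\mathcal Z_j\setminus\mathcal Z_{j-1}$ is smooth and projects to $\mathbb P^{m-1}$ with locally constant rank. At its points, $T\mathcal Z_j\cap TX$ is the tangent space to a fibre, so it has dimension at most $s$.

Put $\kappa_j=\sum_a\theta_a\sum_b|g_{ab}|^2$, where $(\theta_a)$ is a partition of unity and the $g_{ab}$ are local generators of the ideal of $\mathcal Z_j$. Along $\mathcal Z_j$, the Levi form of $\kappa_j$ in the $X$-direction is $\sum_{a,b}\theta_a|d_Xg_{ab}|^2$. It is positive semidefinite, and it has rank at least $l-s$ on $\mathcal Z_j\setminus\mathcal Z_{j-1}$.

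Suppose the Levi form has been made good on $\mathcal Z_{j-1}$. Subtracting $c\kappa_j$, with $c\ge0$, keeps it good there. At each other point of $\mathcal Z_j$ it becomes good for large $c$. The good loci are open in $\mathcal Z_j$ and increase with $c$. By compactness, one $c$ works on all of $\mathcal Z_j$. Induction gives $\kappa$.

*Step 2: choosing $\varepsilon$.* For $u$ in the unit sphere $S^{m-1}\subset\mathbb R^m$, put
$$\eta_u=\operatorname{Im}\omega_u+\varepsilon\,d\psi_u.$$
Both $\operatorname{Im}\omega_u$ and $d\psi_u$ extend continuously over $X\times S^{m-1}$ as real linear functionals on $T_X(-\log D)$. The set of pairs $(x,u)$ where the Levi form of $\psi_u$ is not good is compact. By Step 1, $\operatorname{Im}\omega_u$ does not vanish on this set. So we can fix $\varepsilon>0$ such that
$$\eta_u(x)=0\ \Longrightarrow\ \text{the Levi form of }\psi_u\text{ at }x\text{ is good}.\tag{2}$$

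*Step 3: an exhaustion of $M^\nu$.* Let $x:M^\nu\to M$ be the projection. Choose $\varphi:M^\nu\to\mathbb R^m$ with $d\langle u,\varphi\rangle=\operatorname{Im}\omega_u$ for all $u\in\mathbb R^m$. This map is pluriharmonic, and $\varphi(gy)=\varphi(y)+2\pi g$ for $g\in\mathbb Z^m$.

Choose a smooth function $G$ on $\mathbb R^m\times X$ with $G(w,x)=|w|-\varepsilon\kappa(x,[w])$ for $|w|\ge1$. Its first derivatives are bounded. Put
$$\Phi(y)=G(\varphi(y),x(y))+\varepsilon\psi_0(x(y)).$$
The function $\psi_0$ is proper on $M$, and $\varphi$ is proper over compact subsets of $M$. So $\Phi$ is proper and bounded below.

We claim that $\Phi$ has no critical points over some neighbourhood of $D$. Take coordinates centred at a point of $D$, with $D=\{z_1\cdots z_k=0\}$. Consider the inward radial field
$$v=-\sum_{j\le k}|z_j|\,\frac{\partial}{\partial|z_j|}.$$
As we approach the centre, $v\to0$ in $TX$ and $d\psi_0(v)\to2k$. Also $d\varphi(v)\to0$, because the residues are real. So $d\Phi(v)>0$ over a neighbourhood of the centre, which proves the claim. Thus all critical points lie over a compact set $M_0\subset M$.

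Next, the Levi form of $\Phi$ is good at all critical points outside a compact subset of $M^\nu$. Suppose not. Then there are critical points $y_j$ where it is not good, with
$$|\varphi(y_j)|\to\infty,\qquad x(y_j)\to x_\infty\in M_0,\qquad u_j:=\varphi(y_j)/|\varphi(y_j)|\to u.$$
We have $\partial_wG=w/|w|+O(1/|w|)$, while $\partial_w^2G$ and $\partial_w\partial_xG$ are $O(1/|w|)$. So the first and second derivatives of $\Phi$ at $y_j$ differ by $o(1)$ from those of $\langle u_j,\varphi\rangle+\varepsilon\psi_{u_j}$.

It follows that $\eta_u(x_\infty)=0$, and that the Levi forms of $\Phi$ at $y_j$ converge to $\varepsilon$ times that of $\psi_u$ at $x_\infty$. The limit is good by (2). This contradicts the openness of goodness.

*Step 4: Morse theory.* Outside a compact set, $\Phi$ satisfies the condition that either its differential is nonzero or its Levi form is good. This is an open condition on 2-jets. A fine enough approximation in the strong $C^2$ topology therefore gives a Morse function that is proper, bounded below, and satisfies the same condition outside a compact set.

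Let $\mathcal H$ be its Hessian at a critical point with good Levi form. Then $\mathcal H(v)+\mathcal H(iv)<0$ for all nonzero $v$ in a complex subspace $E$ of dimension $l-s$. If $\mathcal H\ge0$ on a real subspace $E'\subset E$, then $E'\cap iE'=0$, so $\dim_{\mathbb R}E'\le l-s$. Hence the Morse index is at least $l-s$.

Thus only finitely many critical points have index less than $l-s$. Morse theory gives a CW model with one cell for each critical point. ∎

### Proof of (a) and (b)

We use the variety of critical points, as in [Hu]:
$$I=\{(x,u)\in X\times\mathbb C^n:x\in Z(u)\}.$$
By (W3), it is a vector bundle of rank $n-l$ over $X$. So it is irreducible of dimension $n$. Its projection to $\mathbb C^n$ is proper. Hence
$$V_k=\{u:\dim Z(u)\ge k\}$$
is a closed algebraic cone, of dimension at most $n-k$. A generic $m$-plane meets $V_m$ only at $0$. Proposition 8 with $s=m-1$ proves (a).

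Now let $\beta\neq0$. By the logarithmic Gauss–Bonnet formula, $\int_Xc_l(\Omega_X^1(\log D))=\beta$. So every $\omega_u$ has a zero. The projection $I\to\mathbb C^n$ is therefore onto, and hence generically finite.

For $1\le k\le l$, the preimage of $V_k$ is then a proper closed subset of the irreducible variety $I$. It has dimension at most $n-1$, so
$$\dim V_k\le n-k-1.$$
Since $0\in V_l$, this also shows $n\ge l+1$. For $2\le m\le l+1$, a generic $m$-plane meets $V_{m-1}$ only at $0$. Proposition 8 with $s=m-2$ proves (b).

### Proof of (c)

We iterate Lück's mapping torus argument [Lü, Theorem 1.39]. Put $m=l-i+1$ and fix a generic $\nu$. By (b), $M^\nu$ has a CW model with a finite number $c$ of cells of dimension at most $i$.

Let $Y_j=M^\nu/(N\mathbb Z^j\times0)$ for $0\le j\le m$. The space $Y_{j+1}$ is homotopy equivalent to the mapping torus of a deck transformation of $Y_j$. Passing to the mapping torus of a cellular map at most doubles the number of cells of dimension at most $i$. So $Y_m$ has a model with at most $2^mc$ such cells, independently of $N$.

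The cover $Y_m\to M$ has degree $N^m$ and lies below $M_N$. So $M'$ covers $Y_m$ with degree $d/N^m$. Lifting the model gives at most $2^mc\,d/N^{l-i+1}$ cells of dimension at most $i$. This bounds $b_i$ for $i<l$, and the Euler characteristic gives the bound on $b_l$. ∎

## 6. Optimality

Let $\Sigma=\mathbb C\setminus\{0,1\}$. Its congruence cover has degree $N^2$ and first Betti number $N^2+1$. Products of arrangement complements are arrangement complements, and congruence covers respect products.

**Theorem 4(c).** Fix $0\le i<l$ and put $k=l-i$. Let $U_k$ be the complement of $k+1$ hyperplanes in general position in $\mathbb C^k$. Then $M=U_k\times\Sigma^i$ has rank $l$ and $\beta=1$. The cover $M_N$ has degree $d=N^{k+1+2i}$. By the Künneth formula,
$$b_i(M_N;\mathbb F)\ge N^{2i}=d/N^{l-i+1}.$$
For $M=\Sigma^l$ we have $b_l(M_N)-\beta d=(N^2+1)^l-N^{2l}\ge d/N^2$. So no exponent in (c) can be improved.

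**Theorem 4(b).** Let $3\le m\le l+1$, and take the first example above with $i=l-m+2$. If some $\mathbb Z^m$-cover had finite $i$-skeleton, the proof of (c) would give $b_i(M_N)=O(d/N^{l-i+2})$, which is false. For $m=2$, a finite $l$-skeleton would give $b_l(M_N)=O(d/N^2)$, contradicting $\beta\ne0$.

**Theorem 2.** For $M=(\mathbb C^*)^{l-i}\times\Sigma^i$, the cover $M_N$ has $r_i=N^{2i}$ and $b_i\ge N^{2i}$.

**Theorem 1.** The free group of rank two is non-amenable. So the ℓ²-complex of $\Sigma$ is homotopy equivalent to a Hilbert module of dimension one, placed in degree one. For the universal cover of $(\mathbb C^*)^{l-p+1}\times\Sigma^{p-1}$, it follows that
$$\alpha_p=\alpha_1(\mathbb R^{l-p+1})=l-p+1.$$
Thus the best lower bound for $\alpha_p$ valid for all arrangements of rank $l$ lies between $l/p$ and $l-p+1$. These two numbers agree for $p=1$ and $p=l$.
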